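\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Solvable Newton-like difference equations for algebraic equations of any degree, and the least number of their variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Newton--Raphson iteration for a quadratic equation has a closed form solution, and so does a similar system in two variables that Maeda constructed for cubic equations. We write down such a system in $d-1$ variables for every degree $d$. We then prove that no rational iteration with fewer variables can both find a root of the general equation of degree $d$ and have an elementary closed form solution. More precisely, for an irreducible polynomial with Galois group $\Gamma$, the least number of variables is the least $k$ such that $\Gamma$ is a quotient of a finite subgroup of $\GL_k(\Z)$.
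\end{abstract}

\section{Introduction}

Let $f(z)=z^d+c_1z^{d-1}+\dots+c_d$ be a complex polynomial with distinct roots $\lambda_1,\dots,\lambda_d$. The standard way to approximate a root is the Newton--Raphson iteration
\[
z_{n+1}=z_n-\frac{f(z_n)}{f'(z_n)}.
\]
When $d=2$, each step squares the ratio $(z_n-\lambda_1)/(z_n-\lambda_2)$, and this gives $z_n$ in closed form. Kondo and Nakamura~\cite{KN} recovered the formula from a three-term linear recurrence.

For $d=3$, Maeda~\cite{Ma} used a four-term recurrence to obtain the system
\begin{equation}\label{eq:maeda}
z_{n+1}=z_n-\frac{f(z_n)}{f'(z_n)+2r_n},\qquad
r_{n+1}=\frac{r_n^2}{f'(z_n)+2r_n}-(z_{n+1}-z_n)^2 .
\end{equation}
He solved it for one prescribed value of $r_0$, depending on $z_0$, and showed that $z_n$ typically converges quadratically to a root. He also remarked, without proof, that the plain iteration for cubics appears to have no closed form. An earlier two-variable algorithm for cubics is due to Northshield~\cite{No}. For general $d$, the classical method with an explicit solution is the repeated squaring of a polynomial modulo $f$, due to Sebasti\~ao e Silva~\cite{SS} (see also~\cite{Ba,Ho}). Up to scaling, it has $d-1$ variables.

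These works provide constructions, but they do not tell us how many variables a solvable iteration needs. We determine this number. If $f$ is irreducible over the field of coefficients and has Galois group $\Gamma$, the answer is
\begin{equation}\label{eq:delta}
\delta(\Gamma):=\min\{k:\ \Gamma\text{ is a quotient of a finite subgroup of }\GL_k(\Z)\}.
\end{equation}
For the general equation of degree $d$ it equals $d-1$. Hence the second variable in \eqref{eq:maeda} cannot be removed, and Maeda's remark is correct for elementary closed forms. For special equations the number can be much smaller than $d-1$. The model for a statement of this kind is the work of McMullen~\cite{Mc} and Doyle--McMullen~\cite{DM}, who used rigidity and Galois groups to decide which equations can be solved by generally convergent iterations in one variable. Here the number of variables is arbitrary, and the constraint is the existence of a closed form.

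Section~\ref{sec:system} extends \eqref{eq:maeda} to every degree and solves it for arbitrary initial values. The mechanism there is Sebasti\~ao e Silva's squaring, written in Newton-like coordinates. Section~\ref{sec:least} contains the main results, Theorem~\ref{thm:main} and Corollary~\ref{cor:general}, followed by examples. Section~\ref{sec:end} discusses their scope.

\section{Construction of solvable difference equations for equations of any degree}\label{sec:system}

This section gives the system in $d-1$ variables, $d\ge2$, and its solution.

\subsection{Central moments and rational difference equations}

The variables are $z,r_2,\dots,r_{d-1}$, and we put $r_0:=1$, $r_1:=0$. Let $a_l:=f^{(l)}(z)/l!$ for $0\le l\le d$, and $a_l:=0$ for all other $l$. Define
\[
M_s:=\sum_{i,j=s}^{d-1}a_{i+j+1-s}\,r_ir_j-\sum_{i,j=0}^{s-1}a_{i+j+1-s}\,r_ir_j,\qquad 0\le s\le d-1 .
\]
With a tilde denoting the next step, our system is
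\begin{equation}\label{eq:system}
\tilde z=z+\frac{M_1}{M_0},\qquad
\tilde r_s=\sum_{l=0}^{s}\binom sl\frac{M_l}{M_0}(z-\tilde z)^{s-l},\quad 2\le s\le d-1 .
\end{equation}
Written out, the first equation is a Newton--Raphson step with corrections:
\[
\tilde z=z-\frac{f(z)-\sum_{i,j\ge2}a_{i+j}r_ir_j}{f'(z)+2\sum_{j\ge2}a_{j+1}r_j+\sum_{i,j\ge2}a_{i+j+1}r_ir_j}.
\]
For $d=2$ the corrections are absent. For $d=3$ we have $M_0=f'(z)+2r_2$, $M_1=-f(z)$ and $M_2=r_2^2$, so \eqref{eq:system} is \eqref{eq:maeda}.

Since a Vandermonde matrix is invertible, there are unique \emph{weights} $w_1,\dots,w_d$ with
\begin{equation}\label{eq:weights}
r_s=\sum_{j=1}^d w_j(\lambda_j-z)^s,\qquad 0\le s\le d-1 .
\end{equation}
The cases $s=0,1$ say that $\sum w_j=1$ and $z=\sum w_j\lambda_j$. Thus \eqref{eq:weights} identifies the space of variables with the hyperplane $\sum w_j=1$.

\begin{theorem}\label{thm:square}
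We have $M_0=\sum_jf'(\lambda_j)w_j^2$, and one step of \eqref{eq:system} replaces $w_j$ by $f'(\lambda_j)w_j^2/M_0$.
\end{theorem}

\begin{proof}
Put $y_j:=\lambda_j-z$, and define $r_s$ by \eqref{eq:weights} for all $s\ge0$. The $y_j$ are the roots of $F(y):=\sum_la_ly^l$, so
\begin{equation}\label{eq:rec}
\sum_la_lr_{l+e}=0\qquad(e\ge0).
\end{equation}
The polynomial
\[
u(y):=\sum_jw_j\frac{F(y)-F(y_j)}{y-y_j}=\sum_{i,l\ge0}a_{i+l+1}r_l\,y^i
\]
satisfies $u(y_j)=f'(\lambda_j)w_j$. Therefore
\[
\sum_jf'(\lambda_j)w_j^2y_j^s=\sum_jw_ju(y_j)y_j^s=\sum_{l\ge0}r_l\sum_{i\ge s}a_{i+l+1-s}r_i .
\]
For $l<s$, relation \eqref{eq:rec} with $e=s-1-l$ turns the inner sum into $-\sum_{0\le i<s}a_{i+l+1-s}r_i$. For $l\ge s$, only terms with $i,l\le d-1$ survive. Hence the right side is $M_s$.

The numbers $\tilde w_j:=f'(\lambda_j)w_j^2/M_0$ thus satisfy $\sum_j\tilde w_jy_j^s=M_s/M_0$. This gives $\sum\tilde w_j=1$ and $\sum\tilde w_j\lambda_j=\tilde z$. The binomial theorem then gives $\sum_j\tilde w_j(\lambda_j-\tilde z)^s=\tilde r_s$.
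\end{proof}

\subsection{The solution to the initial value problem}

Let $z_n,r_{s,n}$ be the values after $n$ steps. Using the weights of the initial values, put
\[
u_j:=f'(\lambda_j)w_j,\qquad S_n:=\sum_j\frac{u_j^{2^n}}{f'(\lambda_j)} .
\]

\begin{theorem}\label{thm:solution}
The system \eqref{eq:system} can be iterated forever if and only if no $S_n$ vanishes, and then
\[
z_n=\frac1{S_n}\sum_j\frac{\lambda_ju_j^{2^n}}{f'(\lambda_j)},\qquad
r_{s,n}=\frac1{S_n}\sum_j\frac{(\lambda_j-z_n)^su_j^{2^n}}{f'(\lambda_j)} .
\]
If moreover $\theta:=\max_{j\ne i}|u_j/u_i|<1$ for some $i$, then $z_n-\lambda_i$ and $r_{s,n}$ $(s\ge2)$ are $O(\theta^{2^n})$. These conditions hold on an open set of initial values of full measure.
\end{theorem}

\begin{proof}
We have $S_0=1$. By Theorem~\ref{thm:square} and induction, the weights at time $n$ are $u_j^{2^n}/(f'(\lambda_j)S_n)$, and the value of $M_0$ is $S_{n+1}/S_n^2$. The formulas and the estimate follow. Each of the conditions $S_n=0$ and $|u_i|=|u_j|$ defines a closed null subset of the hyperplane $S_0=1$. Near a point where one $|u_i|$ is strictly largest, only finitely many $S_n$ can vanish, which gives openness.
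\end{proof}

\begin{remark}
The initial value of~\cite{Ma} corresponds to $u_j=(\lambda_j+(z_0+c_1)/2)^2$. With that choice and three real roots, a real $z_0$ leads to the middle root only if it already equals that root. The choice $r_{2,0}=\dots=r_{d-1,0}=0$ gives instead $u_j=f(z_0)/(z_0-\lambda_j)$. Then, for almost every $z_0$, the limit is the root nearest to $z_0$, as in the quadratic case. This $z_n$ is the value at $z_0$ of K\"onig's iteration function of order $2^n$ (see~\cite{BH}).
\end{remark}

\section{The least number of variables of a solvable iteration}\label{sec:least}

We now ask whether fewer variables can suffice. We first fix what a closed form is.

\subsection{Elementary sequences and solvable iterations}

Let $G=(\C^\times)^N$, $N\ge0$, and write $\xi^v:=\xi_1^{v_1}\cdots\xi_N^{v_N}$ for $v\in\Z^N$. A \emph{monomial map} is a map $\varphi\colon G\to G$ of the form
\[
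\varphi(\xi)=(b_1\xi^{A_1},\dots,b_N\xi^{A_N}),
\]
where $b_i\in\C^\times$ and the $A_i$ are the columns of a nonsingular integer matrix $A$. Such a map is finite and surjective. We write $g_n:=\varphi^n(g)$ for the orbit of $g\in G$.

A sequence $(x_n)$ in $\C^\ell$ is \emph{elementary} if, for some $N$, $\varphi$ and $g$,
\begin{equation}\label{eq:elem}
x_n=\pi(n,g_n)\quad\text{for all large }n,\qquad \pi=(P_1/Q,\dots,P_\ell/Q),
\end{equation}
where $P_i,Q\in\C[t,\xi_1^{\pm1},\dots,\xi_N^{\pm1}]$ and $Q(n,g_n)\neq0$ for those $n$. We call $(\pi,\varphi,g)$ a \emph{presentation} of the sequence. The definition covers every rational expression in sequences such as $n$, $\alpha^n$, $\alpha^{n^2}$, $\alpha^{2^n}$, $\cos(3^n\alpha)$ and $\alpha^{F_n}$ with $F_n$ the Fibonacci numbers. In particular it covers all the solutions in~\cite{Ma} and in Theorem~\ref{thm:solution}.

Let $K\subset\C$ be a countable field, for instance the field generated by the constants in a given formula. An \emph{iteration over $K$ with $k$ variables} consists of an affine variety $X$ of dimension $k$, irreducible over $\C$, a dominant rational map $T\colon X\dashrightarrow X$, and a rational function $z$ on $X$, all defined over $K$. The basic case is $X=\C^k$ with $z$ the first coordinate. The \emph{output} for an initial value $x$ is the sequence $z_n:=z(T^nx)$.

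The iteration is \emph{solvable} if the output is elementary for a set of $x$ of positive measure. No regularity of the presentation as a function of $x$ is required. It \emph{finds a root} of $f$ if the output converges to a root of $f$ for a set of $x$ of positive measure. Both requirements are deliberately weak.

\begin{theorem}\label{thm:main}
Let $f\in K[z]$ be irreducible of degree at least $2$, with Galois group $\Gamma$, and let $\delta(\Gamma)$ be as in \eqref{eq:delta}.
\begin{enumerate}
\item[(i)] Every solvable iteration over $K$ that finds a root of $f$ has at least $\delta(\Gamma)$ variables.
\item[(ii)] There is an iteration over $K$ with $\delta(\Gamma)$ variables whose output, for almost every initial value, is elementary and converges to a root of $f$ with error $O(\theta^{2^n})$ for some $\theta<1$. Each root is the limit on a set of positive measure.
\end{enumerate}
\end{theorem}

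The idea for (i) is that a closed form without redundancy is unique. Hence $\Gamma$ must act through symmetries of its finite set of exponents. We need three lemmas.

The first rests on Laurent's theorem~\cite{La}: \emph{the Zariski closure of any subset of a finitely generated subgroup of $(\C^\times)^N$ is a finite union of cosets of subtori.} Applying such a theorem to orbits is a known device in arithmetic dynamics (see, e.g.,~\cite{GS}). Below, ``dense'' means Zariski dense, and progressions are infinite arithmetic progressions.

\begin{lemma}\label{lem:closure}
For any orbit $(g_n)$ of a monomial map $\varphi$ there are a progression $J=\{n_0+mj:j\ge0\}$ and a coset $D$ of a subtorus, with $\varphi^m(D)=D$ and $g_{n_0}\in D$, such that the points $(n,g_n)$ are dense in $\C\times D$ along every subprogression of $J$. If the orbit is dense in $G$, then the points $(n,g_n)$ are dense in $\C\times G$ along every progression.
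\end{lemma}

\begin{proof}
Let $Z$ be the closure of the orbit. If $Z$ is finite, the orbit is eventually periodic and the claims are clear, so let $\dim Z>0$. If $Z'$ is the closure of the orbit along some progression, then $Z$ is covered by finitely many points and finitely many sets $\varphi^i(Z')$. Hence $\dim Z'=\dim Z$.

The coordinates of all $g_n$ lie in the group generated by the $b_i$ and the coordinates of $g$. By Laurent's theorem, the components of $Z$ are cosets of subtori. The finite map $\varphi$ sends each component of top dimension onto another one, so one such component $D$ satisfies $\varphi^m(D)=D$ for some $m\ge1$. It contains some $g_{n_0}$. By the first paragraph, the orbit is dense in $D$ along every subprogression of $J$. Likewise, an orbit dense in $G$ is dense along every progression.

After identifying $D$ with a torus and reindexing, it remains to show that if $(g_n)$ is dense in $G$, then $(n,g_n)$ is dense in $\C\times G$. Suppose that a nonzero
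\[
F=F_e(\xi)t^e+F_{e-1}(\xi)t^{e-1}+\cdots
\]
vanishes at $(n,g_n)$ for all large $n$, and take $e$ minimal. Then $e\ge1$. The polynomial $F_e(\xi)F(t+1,\varphi\xi)-F_e(\varphi\xi)F(t,\xi)$ has the same vanishing property and lower degree in $t$, so it is zero. Its coefficient of $t^{e-1}$ shows that $h:=F_{e-1}/(eF_e)$ satisfies
\begin{equation}\label{eq:cocycle}
h=h\circ\varphi+1 .
\end{equation}
Write $h=U/V$ with coprime Laurent polynomials. Since $\varphi$ is finite, $U\circ\varphi$ and $V\circ\varphi$ are also coprime. So \eqref{eq:cocycle} forces $V\circ\varphi=c\,\xi^wV$ for some $c\in\C^\times$ and $w\in\Z^N$.

Then $v\mapsto Av-w$ permutes the exponents of $V$. Hence some iterate of $\varphi$ multiplies all terms of $V$ by the same factor. The quotient of two distinct terms would be a nonconstant monomial that is constant on the orbit along a progression, which is impossible. Thus $V$ has one term and $h$ is a Laurent polynomial. As $A$ is nonsingular, $h$ and $h\circ\varphi$ have the same constant term. This contradicts \eqref{eq:cocycle}.
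\end{proof}

From now on we take $Q,P_1,\dots,P_\ell$ without a common factor. They are then determined by $\pi$ up to a common unit $c\,\xi^w$. Let $\Sigma\subset\Z^N$ be the set of exponents of $\xi$ that occur in at least one of them. The \emph{stabilizer} of $\pi$ is the group of $\eta\in G$ with $\pi(t,\eta\xi)=\pi(t,\xi)$. It consists of those $\eta$ for which $\eta^v$ is independent of $v\in\Sigma$. So it is trivial exactly when the differences of elements of $\Sigma$ generate $\Z^N$.

We call a presentation \emph{reduced} if the orbit is dense in $G$ and the stabilizer is trivial.

\begin{lemma}\label{lem:unique}
Let $(\pi,\varphi,g)$ on $G$ and $(\pi',\varphi',g')$ on $G'$ be reduced presentations of the same sequence. Then $G$ and $G'$ have the same dimension, and there is an invertible monomial map $\iota\colon G\to G'$ such that $\pi'(t,\iota\xi)=\pi(t,\xi)$, and $g'_n=\iota(g_n)$ for some $n$.
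\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:closure} to the orbit $(g_n,g'_n)$ of $\varphi\times\varphi'$. We obtain a coset $D$ of a subtorus $D_0\subset G\times G'$. Both projections of $D$ are dense cosets, so $D$ maps onto $G$ and onto $G'$. By density, $\pi(t,\xi)=\pi'(t,\xi')$ on $\C\times D$. If $(1,\eta)\in D_0$, then $\eta$ stabilizes $\pi'$, so $\eta=1$. The same holds with the factors exchanged. Both projections of $D_0$ are therefore isomorphisms, and $D$ is the graph of the required $\iota$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $P=\sum p_{j,v}t^j\xi^v$ and $Q=\sum q_{j,v}t^j\xi^v\neq0$, and let $\varphi$ be a monomial map. Suppose that $(P/Q)(n,\varphi^n\xi)\to\lambda\in\C$ for all $\xi$ in a set of positive measure. Then $\lambda=p_{j,v}/q_{j,v}$ for some $(j,v)$ with $q_{j,v}\ne0$.
\end{lemma}

\begin{proof}
Let $\mathbf T\subset G$ be the compact torus $|\xi_1|=\dots=|\xi_N|=1$. By Fubini's theorem there are $g\in G$ and a set $W\subset\mathbf T$ of Haar measure $\mu>0$ such that the convergence holds at $gu$ for all $u\in W$. We have $\varphi^n(gu)=g_n\alpha^n(u)$, where $\alpha$ is a surjective endomorphism of $\mathbf T$. In particular $\alpha$ preserves Haar measure.

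For each $v$ occurring in $P$ or $Q$, let $j(v)$ be the largest $j$ with $(p_{j,v},q_{j,v})\ne(0,0)$. Put $\kappa_n:=\max_vn^{j(v)}|g_n^v|$. Along a subsequence, the numbers $n^{j(v)}g_n^v/\kappa_n$ tend to limits $\omega_v$, not all zero. Then $Q(n,g_nu)/\kappa_n$ is bounded on $\mathbf T$, and $(P-\lambda Q)(n,g_nu)/\kappa_n$ converges uniformly to
\[
R(u):=\sum_v\omega_v\,(p_{j(v),v}-\lambda q_{j(v),v})\,u^v .
\]
It follows that $R(\alpha^nu)\to0$ along the subsequence for every $u\in W$. Since $\alpha$ preserves measure, Fatou's lemma shows that $\{|R|<\varepsilon\}$ has measure at least $\mu$ for every $\varepsilon>0$. So $R$ vanishes on a set of positive measure, and hence identically. For $v$ with $\omega_v\ne0$ we get $p_{j(v),v}=\lambda q_{j(v),v}$. These two coefficients are not both zero, so $q_{j(v),v}\neq0$.
\end{proof}

\subsection{The Galois group and the number of variables}

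A point of an irreducible variety defined over a countable field $L$ is \emph{generic over $L$} if it lies on no proper subvariety defined over $L$. Almost every point is generic, and any two generic points are conjugate under $\Aut(\C/L)$. Under a dominant rational map, preimages of null sets are null, and preimages of sets of positive measure have positive measure. Let $\bar K$ denote the algebraic closure of $K$ in $\C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Step 1: a reduced presentation of an orbit.}
The field $K(z,z\circ T,z\circ T^2,\dots)\subset K(X)$ is finitely generated, say by its first $\ell$ generators. Replace $X$ by the closure of the image of $x\mapsto(z_0,\dots,z_{\ell-1})$, and $T$ by the induced map. The hypotheses persist and the dimension does not increase. Now $z$ is the first coordinate, and an elementary output makes the whole orbit $x_n:=T^nx$ elementary.

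Choose a root $\lambda$ such that the set $E$ of initial values that are generic over $K$ and satisfy $z_n\to\lambda$ has positive measure. Choose also a point $x$, generic over $K$, with an elementary orbit. We apply Lemma~\ref{lem:closure} with $n_0$ large, and replace $T,x,G,\varphi$ by $T^m,x_{n_0},D,\varphi^m$, keeping the set $E$. After reindexing, \eqref{eq:elem} holds for all $n\ge0$, and the points $(n,g_n)$ are dense in $\C\times G$. All $x_n$ are generic, so $T$ is regular at them. By density, $\pi$ maps into $X$ and
\begin{equation}\label{eq:semi}
T(\pi(t,\xi))=\pi(t+1,\varphi\xi).
\end{equation}
If $\eta$ stabilizes $\pi$, then \eqref{eq:semi} shows that $\varphi(\eta)/\varphi(1)$ does too. So both $\varphi$ and $\pi$ descend to the quotient of $G$ by the stabilizer, which is again a torus. We may therefore assume that the presentation is reduced.

\emph{Step 2: a presentation that sees the convergence.}
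Let $y$ be the vector of all coefficients of $Q,P_1,\dots,P_\ell$ and $\varphi$. Let $Y$ be the smallest variety over $\bar K$ containing $y$. Letting the coefficients vary in $Y$, we get a rational map
\[
\Psi\colon Y\times G\dashrightarrow X,\qquad\Psi(y',\xi):=\pi_{y'}(0,\xi),
\]
defined over $\bar K$. It is dominant because $\Psi(y,g)=x$ is generic. So $\Psi^{-1}(E)$ has positive measure. By Fubini's theorem, there is a generic $y'\in Y$ such that $\Psi(y',\xi)\in E$ for a set of $\xi$ of positive measure.

We replace $y$ by $y'$. The two are conjugate over $\bar K$. Hence \eqref{eq:semi} still holds, the stabilizer is still trivial, $\varphi$ still has a dense orbit, and $Q(n,\cdot)\ne0$ for every $n\ge0$.

Let $L\supset\bar K$ be a countable field containing the new coefficients, and let $\xi\in G$ be generic over $L$. Its orbit is dense. Otherwise Lemma~\ref{lem:closure} would give $v\ne0$ with $(\varphi^n\xi)^v$ constant along a progression. These equations are defined over $L$, so they would hold for every point of $G$, including one with a dense orbit. Also $Q(n,\varphi^n\xi)\neq0$ for all $n$. If in addition $\pi(0,\xi)\in E$, then \eqref{eq:semi} shows that $(\pi,\varphi,\xi)$ is a reduced presentation of the orbit of $\pi(0,\xi)$.

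Such $\xi$ form a set of positive measure, so Lemma~\ref{lem:limit} applies to $P_1/Q$ and $\lambda$. We now let $g$ be one of these points and put $x:=\pi(0,g)\in E$.

\emph{Step 3: $N\le k$.}
Let $\sigma\in\Aut(\C/L(x))$. It fixes $\pi$, $\varphi$ and every $x_n$, so $(\pi,\varphi,\sigma g)$ is another reduced presentation of $(x_n)$. By Lemma~\ref{lem:unique}, $\varphi^n(\sigma g)=\iota(g_n)$ for some $n$ and some invertible monomial map $\iota$ preserving $\pi$. As the stabilizer is trivial, $\iota$ is determined by its integer matrix. So there are only countably many possibilities for $n$ and $\iota$, and hence for $\sigma g$.

An element transcendental over $L(x)$ has uncountably many conjugates. Therefore $g$ is algebraic over $L(x)$, and
\[
N=\operatorname{trdeg}_LL(g)\le\operatorname{trdeg}_LL(x)\le k .
\]

\emph{Step 4: the action of $\Gamma$.}
Write $P_1=\sum p_{j,v}t^j\xi^v$ and $Q=\sum q_{j,v}t^j\xi^v$. Let $\Omega$ be the set of $(j,v)$ such that $q_{j,v}\ne0$ and $\rho(j,v):=p_{j,v}/q_{j,v}$ is a root of $f$. By Lemma~\ref{lem:limit}, $\Omega$ is not empty.

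Let $\Theta$ be the group of affine automorphisms of $\Z^N$ preserving $\Sigma$. It is finite, because the differences of elements of $\Sigma$ span. It contains no nonzero translation, so taking linear parts embeds it in $\GL_N(\Z)$. Let $H$ be the set of $(\tau,\gamma)\in\Theta\times\Gamma$ such that
\begin{equation}\label{eq:equiv}
(j,\tau v)\in\Omega\quad\text{and}\quad\rho(j,\tau v)=\gamma\bigl(\rho(j,v)\bigr)\qquad\text{for all }(j,v)\in\Omega .
\end{equation}
This finite set contains the identity and is closed under products, so it is a group.

We claim that $H$ maps onto $\Gamma$. Since $x$ is generic and $X$ is irreducible over $\C$, the fields $K(x)$ and $\bar K$ are linearly disjoint over $K$. So each $\gamma\in\Gamma$ extends to some $\sigma\in\Aut(\C/K(x))$. This $\sigma$ fixes every $x_n$. Applying it to all coefficients gives a reduced presentation $(\pi^\sigma,\varphi^\sigma,\sigma g)$ of the same sequence.

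Lemma~\ref{lem:unique} provides $\iota$ with $\pi^\sigma(t,\iota\xi)=\pi(t,\xi)$. Write $(\iota\xi)^v=\beta_v\xi^{Bv}$, where $B\in\GL_N(\Z)$ and $\beta_v\ne0$. The numerators and denominators on the two sides agree up to a common unit $c\,\xi^w$. Hence $\tau v:=Bv-w$ defines an element of $\Theta$, and
\[
\beta_v\,\sigma(p_{j,v})=c\,p_{j,\tau v},\qquad\beta_v\,\sigma(q_{j,v})=c\,q_{j,\tau v}.
\]
Dividing gives \eqref{eq:equiv}, which proves the claim.

Consequently $\rho(\Omega)$ is a nonempty $\Gamma$-stable set of roots. As $f$ is irreducible, it contains every root. By \eqref{eq:equiv}, $\tau$ then determines $\gamma$. So $H$ embeds in $\Theta\subset\GL_N(\Z)$ and maps onto $\Gamma$. Thus $\delta(\Gamma)\le N\le k$.
\end{proof}

For the converse we use the usual twisting of a torus by a Galois action, followed by a finite quotient.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
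Let $k=\delta(\Gamma)$. Take a finite group $H\subset\GL_k(\Z)$ with a surjection $h\mapsto\bar h$ onto $\Gamma$. Let $K'$ be the splitting field of $f$, and let $H$ act on $K'(\xi_1,\dots,\xi_k)$ by $h(a\xi^v):=\bar h(a)\xi^{hv}$.

The fixed field $F$ is finitely generated of transcendence degree $k$ over $K$, and $K$ is algebraically closed in $F$. Hence $F=K(X)$ for a variety $X$ of dimension $k$ that is irreducible over $\C$. The inclusion of fields gives a dominant map $\pi\colon(\C^\times)^k\dashrightarrow X$. The substitution $\xi_i\mapsto\xi_i^2$ commutes with $H$ and so preserves $F$. It induces a dominant $T\colon X\dashrightarrow X$ over $K$ with $T(\pi(\xi))=\pi(\xi_1^2,\dots,\xi_k^2)$.

Choose a root $\lambda$, and a vector $v\in\Z^k$ fixed by no element of $H$ other than the identity. Put
\[
z:=\frac{\sum_{h\in H}\bar h(\lambda)\,\xi^{hv}}{\sum_{h\in H}\xi^{hv}}\in F .
\]
Almost every initial value has the form $\pi(\xi)$ with $\xi$ generic over $K'$ and the numbers $|\xi^{hv}|$ distinct. Its output is obtained from this formula by raising each $\xi^{hv}$ to the power $2^n$. So the output is elementary, and it converges at the stated rate to $\bar h(\lambda)$, where $h$ maximizes $|\xi^{hv}|$.

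Finally, the vectors $hv$ have equal length for an $H$-invariant inner product, so each is a vertex of their convex hull. Each $h$ is therefore the maximizer on a nonempty open set of $\xi$.
\end{proof}

To apply the theorem we must compute $\delta$. Taking preimages shows that $\delta$ does not increase on passing to a subgroup, and the same is clear for a quotient. If $\Gamma$ has an element of order $p^a$ with $p$ prime, so does any finite group mapping onto $\Gamma$. The degree of the cyclotomic polynomial then gives
\begin{equation}\label{eq:cyc}
\delta(\Gamma)\ge p^{a-1}(p-1).
\end{equation}
We also use the following classical fact~\cite{Wi,Sc}: \emph{for $d\ge8$, every nontrivial complex projective representation of $A_d$ has degree at least $d-1$.} The reduction to it below is the argument of Feit and Tits~\cite{FT}, written out for this case.

\begin{theorem}\label{thm:sym}
We have $\delta(S_d)=d-1$ for $d\ge2$, and $\delta(A_d)=d-1$ for $d\ge5$.
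\end{theorem}

\begin{proof}
The group $S_d$ acts faithfully on $\{v\in\Z^d:\sum v_i=0\}$, which gives the upper bounds. The lower bounds for $d=2,3,5,7$ follow from \eqref{eq:cyc}. Finite subgroups of $\mathrm O(2)$ and their quotients are cyclic or dihedral, so $\delta(S_4)\ge3$. Since $\mathrm{SO}(4)/\{\pm1\}\cong\mathrm{SO}(3)\times\mathrm{SO}(3)$, the only nonabelian composition factor of a finite subgroup of $\mathrm O(4)$ is $A_5$. So $\delta(A_6)\ge5$.

Let $d\ge8$, and suppose that a finite group $H\subset\GL_k(\C)$ with $k\le d-2$ maps onto $A_d$, with kernel $H_0$. Take $k$ minimal, and then $|H|$ minimal. No proper subgroup of $H$ maps onto $A_d$. Hence $H$ is perfect, and $H_0$ lies in the Frattini subgroup and is nilpotent. Moreover $H_0$ contains every proper normal subgroup, so every nontrivial quotient of $H$ maps onto $A_d$.

By the minimality of $k$, the group $H$ is irreducible. It is primitive, because a permutation group on at most $k$ blocks cannot map onto $A_d$. So every abelian normal subgroup lies in the center $Z$, which consists of scalars. If $H_0=Z$, then $A_d$ has a faithful projective representation of degree $k$, which is impossible.

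Otherwise choose a minimal normal subgroup $M/Z$ of $H/Z$ inside $H_0/Z$. It is an elementary abelian $p$-group, and the center of $M$ is $Z$. The commutator is thus a nondegenerate alternating form on $M/Z$. It follows that $|M/Z|=p^{2n}$ with $n\geq1$, and that the irreducible constituents of $M$ have degree $q:=p^n$. In particular $q\le d-2$.

The group $H$ acts on $M/Z$ and preserves the form. If this action were trivial, commutators would define a homomorphism from the perfect group $H$ to $\operatorname{Hom}(M/Z,Z)$, and $M$ would be central. Hence a subgroup of $\mathrm{Sp}_{2n}(p)$ maps onto $A_d$, and $|\mathrm{Sp}_{2n}(p)|\ge d!/2$.

If $4n\le q$, however, then
\[
|\mathrm{Sp}_{2n}(p)|<q^{2n+1}\le q\cdot q^{q/2}\le q\cdot q!<(q+2)!/2\le d!/2 .
\]
The remaining cases are $q=2,3,4,8$, with group orders $6$, $24$, $720$ and $1451520$. The first three are less than $8!/2$. In the last case $d\ge10$, and $10!/2=1814400$. This contradiction finishes the proof.
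\end{proof}

\begin{corollary}\label{cor:general}
Consider an iteration with $k$ variables whose formulas are rational in the coefficients $c_1,\dots,c_d$ of $f$. If it is solvable and finds a root of $f$ for a set of coefficient vectors of positive measure, then $k\ge d-1$. The system \eqref{eq:system} attains this bound.
\end{corollary}

\begin{proof}
Let $K_0$ be the countable field generated by the constants in the formulas. Almost every coefficient vector is algebraically independent over $K_0$, and then $f$ has Galois group $S_d$ over $K_0(c_1,\dots,c_d)$. Apply Theorems~\ref{thm:main}, \ref{thm:sym} and~\ref{thm:solution}.
\end{proof}

\subsection{Examples}

Throughout, $f$ is irreducible over $K$.

\paragraph{Case 1: one variable.}
We have $\delta(\Gamma)\le1$ only when $|\Gamma|\le2$. The Newton--Raphson iteration converges near every simple root. So if $d\ge3$, its solution is elementary only for a null set of initial values. The same holds for every rational method in one variable over $K$ that finds a root, including Halley's method and McMullen's generally convergent method for cubics~\cite{Mc}.

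\paragraph{Case 2: prime degree.}
If $d$ is prime, then $\Gamma$ contains a $d$-cycle, and \eqref{eq:cyc} gives $\delta(\Gamma)=d-1$. Thus \eqref{eq:system} is optimal for every irreducible polynomial of prime degree, even for $z^d-a$.

\paragraph{Case 3: small Galois groups.}
For $f(z)=z^4+pz^2+q$, two variables suffice instead of three. Consider
\[
\tilde z=\frac z2-\frac{pz+2qr}{2(z^2-qr^2)},\qquad
\tilde r=\frac r2+\frac{2z+pr}{2(z^2-qr^2)} .
\]
The quantities $w_\pm:=(z\pm r\sqrt q)/2$ satisfy $\tilde w_\pm=(w_\pm+y_\pm/w_\pm)/2$, where $y_\pm:=-p/4\pm\sqrt q/2$. These are two Newton--Raphson iterations for square roots. So the system is solvable, and for almost all initial values $z=w_++w_-$ tends to one of the four roots $\pm\sqrt{y_+}\pm\sqrt{y_-}$ of $f$.

A larger saving occurs for the equation of the 27 lines on a general cubic surface. Its group is the Weyl group $W(E_6)\subset\GL_6(\Z)$, which has an element of order $9$. By \eqref{eq:cyc}, the least number of variables is exactly $6$, compared with $26$ for the general equation of that degree.

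\begin{remark}
Following~\cite{DM}, one may also work in stages. At each stage we adjoin to the current field all roots of an irreducible polynomial for which a solvable iteration over that field, with at most $k$ variables, finds a root. Then $f$ can be split in finitely many stages if and only if $\delta(S)\le k$ for every composition factor $S$ of $\Gamma$.

Indeed, the stages give a subnormal series of $\Gamma$ whose factors are quotients of the Galois groups of the stages, so Theorem~\ref{thm:main}(i) gives necessity. For sufficiency, apply Theorem~\ref{thm:main}(ii) to primitive elements along a composition series. By Theorem~\ref{thm:sym}, the general equation of degree $d\ge5$ still requires $d-1$ variables. In contrast, without the demand for closed forms, the quintic can be solved in stages by iterations in one variable~\cite{DM}.
\end{remark}

\section{Concluding remarks}\label{sec:end}

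The Newton--Raphson iteration for quadratics and Maeda's system for cubics are the first two members of the family \eqref{eq:system}. For the general equation of each degree, this family has the least possible number of variables. For an individual irreducible equation, the least number depends only on the Galois group.

Two questions remain open here. First, our closed forms do not include elliptic or theta functions, and we have not shown that the lower bound survives when these are allowed. Second, the optimal iteration in Theorem~\ref{thm:main}(ii) acts on a variety of dimension $\delta(\Gamma)$. This variety can be taken to be an affine space for the general equation, in prime degree, and for biquadratic equations. We do not know whether that is possible for every $f$.

\begin{thebibliography}{99}
\bibitem{Ba} F.~L. Bauer, Das Verfahren der abgek\"urzten Iteration f\"ur algebraische Eigenwertprobleme, insbesondere zur Nullstellenbestimmung eines Polynoms, \emph{Z. Angew. Math. Phys.} 7 (1956), 17--32.
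\bibitem{BH} X. Buff and C. Henriksen, On K\"onig's root-finding algorithms, \emph{Nonlinearity} 16 (2003), 989--1015.
\bibitem{DM} P. Doyle and C. McMullen, Solving the quintic by iteration, \emph{Acta Math.} 163 (1989), 151--180.
\bibitem{FT} W. Feit and J. Tits, Projective representations of minimum degree of group extensions, \emph{Canad. J. Math.} 30 (1978), 1092--1102.
\bibitem{GS} D. Ghioca and T. Scanlon, Density of orbits of endomorphisms of abelian varieties, \emph{Trans. Amer. Math. Soc.} 369 (2017), 447--466.
\bibitem{Ho} A.~S. Householder, Generalizations of an algorithm of Sebasti\~ao e Silva, \emph{Numer. Math.} 16 (1971), 375--382.
\bibitem{KN} K. Kondo and Y. Nakamura, Determinantal solutions of solvable chaotic systems, \emph{J. Comput. Appl. Math.} 145 (2002), 361--372.
\bibitem{La} M. Laurent, \'Equations diophantiennes exponentielles, \emph{Invent. Math.} 78 (1984), 299--327.
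\bibitem{Ma} K. Maeda, Solvable difference equations similar to the Newton--Raphson iteration for algebraic equations, arXiv:2309.13582 (2023).
\bibitem{Mc} C. McMullen, Families of rational maps and iterative root-finding algorithms, \emph{Ann. of Math.} 125 (1987), 467--493.
\bibitem{No} S. Northshield, A root-finding algorithm for cubics, \emph{Proc. Amer. Math. Soc.} 141 (2013), 645--649.
\bibitem{Sc} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, \emph{J. Reine Angew. Math.} 139 (1911), 155--250.
\bibitem{SS} J. Sebasti\~ao e Silva, Sur une m\'ethode d'approximation semblable \`a celle de Gr\"affe, \emph{Portugal. Math.} 2 (1941), 271--279.
\bibitem{Wi} A. Wiman, Ueber die Darstellung der symmetrischen und alternirenden Vertauschungsgruppen als Collineationsgruppen von m\"oglichst geringer Dimensionszahl, \emph{Math. Ann.} 52 (1899), 243--270.
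\end{thebibliography}

\end{document}
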